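\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sub}{\subseteq}
\newcommand{\ch}{{\mathfrak h}}
\newcommand{\mto}{\mapsto}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\evol}{evol}

\begin{document}
\begin{center}
{\Large\bf An elementary proof of the direct limit theorem\\[1.5mm]
for regular Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gl\"ockner proved that if a directed union $G=\bigcup_{i\in I}G_i$ of Lie
groups has a direct limit chart, then a homomorphism from $G$ to a regular
Lie group is smooth as soon as it is smooth on each $G_i$. We derive this
from the Chain Rule and the compactness of $[0,1]$. No exponential law, no
Lie group of paths and no differential calculus on function spaces is
needed. The proof uses only the continuity of the evolution map at $0$, so
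it also covers many non-regular target groups.
\end{abstract}

\noindent
Let $(I,\leq)$ be a directed set, and let $G$ and $G_i$ ($i\in I$) be Lie
groups modelled on locally convex spaces. We call $G$ the \emph{ascending
union} of the $G_i$ if $G=\bigcup_{i\in I}G_i$, if $G_i\sub G_j$ whenever
$i\leq j$, and if the inclusions $\eta_i\colon G_i\to G$ and
$\eta_{ji}\colon G_i\to G_j$ are smooth homomorphisms. A standard example is
the group $\Diff_c(M)$ of compactly supported diffeomorphisms of a
paracompact finite-dimensional manifold, with the subgroups $\Diff_K(M)$ for
compact $K\sub M$. One would like to test the smoothness of a homomorphism
$f\colon G\to H$ on the groups $G_i$, which are usually better understood
than $G$.

For $I=\N$, this problem was studied in \cite{CMP}, where direct limit
charts were introduced. For arbitrary $I$, Gl\"ockner \cite{DL} solved it
for groups $G$ with such a chart and targets $H$ that are regular in
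Milnor's sense \cite{Mil}. (Both notions are recalled in
Section~\ref{secprel}.) The purpose of this note is to give a simpler proof
of his theorem.

\medskip\noindent
{\bf Theorem A.} \emph{Let $G=\bigcup_{i\in I}G_i$ be an ascending union of
Lie groups which has a direct limit chart, and let $H$ be a regular Lie
group. A group homomorphism $f\colon G\to H$ is smooth precisely when all of
its restrictions $f|_{G_i}\colon G_i\to H$ are smooth.}

\medskip\noindent
In categorical terms, this yields:

\medskip\noindent
{\bf Theorem B.} \emph{If, in addition, $G$ and all $G_i$ are regular, then
$G=\varinjlim G_i$ in the category of regular Lie groups and smooth
homomorphisms.}

\medskip\noindent
The applications to $\Diff_c(M)$, to test function groups and to weak direct
products \cite[Theorem~C]{DL} rest on these two statements.

The proof in \cite{DL} first shows, by a covering argument, that each radial
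segment of the chart lies in the chart of a single $G_i$. It then writes
$f$, on an identity neighbourhood $V$, as a composition
\[
V\to C^\infty([0,1],G)\to C^\infty([0,1],L(G))\to C^\infty([0,1],L(H))\to H
\]
and shows that every arrow is smooth. This calls for the exponential law
\cite[Theorem~B]{AaS}, the Lie group structure on $C^\infty([0,1],G)$, the
smoothness of the logarithmic derivative on that group
\cite[Lemma~2.1]{SEM}, and the smoothness of the evolution map of $H$.

All of these ingredients can be dropped. Along each straight line in the
chart, $f$ satisfies a first order differential equation with smooth
coefficients, and this equation makes $f$ smooth once $f$ is continuous.
Regularity therefore only has to supply continuity at the single point $e$.
For this, the following property of $H$ suffices:
\begin{itemize}
\item[$(*)$] For each identity neighbourhood $U\sub H$, there is a
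$0$-neighbourhood $N\sub C^\infty([0,1],L(H))$ such that $c(1)\in U$ for
every smooth curve $c\colon[0,1]\to H$ with $c(0)=e$ whose left logarithmic
derivative lies in $N$.
\end{itemize}
Note that $(*)$ does not require any differential equation in $H$ to be
solvable. The same proof thus gives a little more.

\medskip\noindent
{\bf Theorem C.} \emph{Theorem~A remains valid for every Lie group $H$ with
property $(*)$, whether regular or not.}

\medskip\noindent
Several ideas below are taken from earlier work. The linear map $\psi$ and
the radial curves come from \cite{DL}. The passage from continuity to
smoothness (Steps~1 and~3) is a condensed form of the proof of
\cite[Theorem~2.6]{CMP}, which treats $I=\N$ and assumes that $G$ is the
direct limit as a topological group; the induction in it can be found in
\cite[Lemma~2.1]{HOE}. Property $(*)$ is the continuity at $0$ of the
evolution map on its domain, as studied by Hanusch \cite{Han}. What we add
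is the observation that the continuity assumed in \cite{CMP} follows from
$(*)$ by a short compactness argument (Step~2), for any index set. None of
the results just cited is used in the proof.

\section{Preliminaries and Notation}\label{secprel}
Locally convex spaces are real and Hausdorff, and need not be complete.

\medskip\noindent
{\bf 1.1} Differentiability is meant in Bastiani's sense (see \cite{Bas},
\cite{GaN}), and $C^0$ means continuous. Let $W$ be an open subset of a
locally convex space $E$, and let $k\geq 0$. A continuous map $g$ from $W$
to a manifold $M$ is $C^{k+1}$ if and only if the velocity vectors
\[
Tg(x,v):=\frac{d}{dt}\Big|_{t=0}\,g(x+tv)\in TM
\]
exist for all $(x,v)\in W\times E$ and $Tg\colon W\times E\to TM$ is $C^k$.
This is the recursive form of the definition of $C^{k+1}$-maps, read in
charts of $M$. The continuity of $g$ ensures that preimages of chart domains
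are open.

\medskip\noindent
{\bf 1.2} For a Lie group $H$, put $\ch:=L(H):=T_eH$. The tangent maps of
the left translations define a smooth action $H\times TH\to TH$, written
$(y,w)\mto y.w$. The \emph{left logarithmic derivative} of a smooth curve
$c$ in $H$ is the curve $\delta(c)(t):=c(t)^{-1}.c'(t)$ in $\ch$. If
$\alpha$ is a smooth homomorphism from $H$ to a Lie group and
$L(\alpha):=T_e\alpha$, then
\begin{equation}\label{nat}
\delta(\alpha\circ c)=L(\alpha)\circ\delta(c).
\end{equation}
To see this, differentiate
$\alpha(c(t))^{-1}\alpha(c(s))=\alpha(c(t)^{-1}c(s))$ with respect to $s$ at
$s=t$.

We give $C^\infty([0,1],\ch)$ the topology of uniform convergence of each
derivative. The group $H$ is \emph{regular} if every
$\xi\in C^\infty([0,1],\ch)$ equals $\delta(c)$ for a unique smooth curve
$c\colon[0,1]\to H$ with $c(0)=e$, and the map $\evol\colon\xi\mto c(1)$ is
smooth. In this case $(*)$ holds with $N:=\evol^{-1}(U)$, because $\evol$ is
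continuous and $\evol(0)=e$.

\medskip\noindent
{\bf 1.3} Let $G=\bigcup_{i\in I}G_i$ be an ascending union of Lie groups,
with modelling spaces $E$ and $E_i$. A chart $\phi\colon V\to W\sub E$ of
$G$ around $e$ is a \emph{direct limit chart} if it has the following two
properties.
\begin{itemize}
\item[(a)] The $E_i$ form an increasing family of vector subspaces with
union $E$, all inclusions are continuous, and $E=\varinjlim E_i$ as a
locally convex space.
\item[(b)] $V$ is the union of an increasing family of open identity
neighbourhoods $V_i\sub G_i$, and $\phi$ restricts to a chart
$\phi_i\colon V_i\to W_i\sub E_i$ of $G_i$ for each $i$.
\end{itemize}
Since $\phi(e)$ lies in every $E_i$, we may subtract it and assume
$\phi(e)=0$. The differentials of the charts at $e$ identify $L(G)$ with $E$
and $L(G_i)$ with $E_i$. They turn $L(\eta_i)$ and $L(\eta_{ji})$ into the
inclusion maps.

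\section{Proof of Theorems A and C}
By 1.2, it is enough to treat a Lie group $H$ with property $(*)$. If $f$ is
smooth, then so are the maps $f_i:=f\circ\eta_i$. Conversely, let each $f_i$
be smooth. As $f_i=f_j\circ\eta_{ji}$ for $i\leq j$, condition 1.3\,(a)
provides a continuous linear map $\psi\colon E\to\ch$ with
$\psi|_{E_i}=L(f_i)$ for all $i$. Put $\kappa:=\phi^{-1}\colon W\to V$ and
$g:=f\circ\kappa$, and define
\[
a\colon W\times E\to\ch,\qquad
a(x,v):=\psi\big(\kappa(x)^{-1}.T\kappa(x,v)\big).
\]
The map $a$ is smooth by the Chain Rule, and $a(0,0)=0$.

\medskip\noindent
\emph{Step 1. For all $x\in W$ and $v\in E$, the curve $t\mto g(x+tv)$ is
smooth near $t=0$, and}
\begin{equation}\label{ode}
\frac{d}{dt}\Big|_{t=0}\,g(x+tv)=g(x).a(x,v).
\end{equation}
As $I$ is directed, there is an $i$ with $x\in W_i$ and $v\in E_i$. For $t$
near $0$, the curve $c(t):=\phi_i^{-1}(x+tv)$ is then smooth in $G_i$, and
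hence $g(x+tv)=f_i(c(t))$ is smooth in $H$. Applying (\ref{nat}) to $f_i$
and to $\eta_i$, we get
\[
\delta(f_i\circ c)(0)=\psi\big(\delta(c)(0)\big)
=\psi\big(\delta(\eta_i\circ c)(0)\big)=a(x,v),
\]
which is (\ref{ode}).

\medskip\noindent
\emph{Step 2. $f$ is continuous.} Let $x$ range over a convex
$0$-neighbourhood in $W$. Step~1, applied at the points $tx$ in the
direction $x$, shows that $c_x(t):=g(tx)$ is a smooth curve $[0,1]\to H$
from $e$ to $g(x)$, with
\[
\delta(c_x)(t)=a(tx,x)=:\xi(x,t).
\]
The function $\xi$ is smooth on the open set
$\{(x,t)\in E\times\R\colon tx\in W\}$ and vanishes for $x=0$. Hence each
derivative $\partial_t^k\xi$, $k\geq0$, is continuous and vanishes on the
compact set $\{0\}\times[0,1]$. The preimage under $\partial_t^k\xi$ of any
open $0$-neighbourhood in $\ch$ therefore contains $B\times[0,1]$ for some
$0$-neighbourhood $B\sub E$. This says that $\delta(c_x)\to0$ in
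$C^\infty([0,1],\ch)$ as $x\to0$. By $(*)$, we obtain $g(x)=c_x(1)\to e$.
So the homomorphism $f$ is continuous at $e$, and thus everywhere.

\medskip\noindent
\emph{Step 3. $f$ is smooth.} By Step~2, $g$ is $C^0$. If $g$ is $C^k$, then
the right hand side of (\ref{ode}) is a $C^k$-map $W\times E\to TH$, so that
$g$ is $C^{k+1}$ by 1.1. By induction, $g$ is smooth, and so is
$f|_V=g\circ\phi$. For each $z\in G$, the identity $f(y)=f(z)f(z^{-1}y)$ now
shows that $f$ is smooth on $zV$.\hfill$\square$

\medskip\noindent
{\bf Remark.} Theorem~C is strictly more general than Theorem~A. The
additive group of any locally convex space has property $(*)$, since
$p(c(1)-c(0))\leq\sup_t p(c'(t))$ for every continuous seminorm $p$, but it
is regular only if the space is Mackey complete (see \cite{SEM}). More
generally, every locally $\mu$-convex Lie group has property $(*)$, by
\cite[Theorem~II]{Han}. On the other hand, $(*)$ is not automatic: it fails
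for the group with a complete modelling space recently constructed by Han
and Saluta \cite{HaS}. (Both \cite{Han} and \cite{HaS} use right logarithmic
derivatives; replacing $c$ by $t\mto c(t)^{-1}$ converts one convention into
the other.)

\section{Proof of Theorem B}
Let $H$ be a regular Lie group, and let $f_i\colon G_i\to H$ be smooth
homomorphisms with $f_j\circ\eta_{ji}=f_i$ for $i\leq j$. Any two elements
of $G$ lie in a common $G_i$, and any two indices have an upper bound. Hence
the $f_i$ are the restrictions of a unique map $f\colon G\to H$, and $f$ is
a homomorphism. It is smooth by Theorem~A. This is the required universal
property.\hfill$\square$

\end{document}
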